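\documentclass[a4paper,12pt]{article}
\usepackage[vscale=0.85,includefoot]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{\bf On the normality of polar varieties:\\ a short proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bank, Giusti, Heintz, Safey El Din and Schost proved that the generic
classic and dual polar varieties of a smooth complete intersection are empty
or normal, Cohen--Macaulay and of the expected codimension. We give a short
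proof which handles both kinds of polar varieties together and quotes no
result on polar, determinantal or Schubert varieties. The Cohen--Macaulay
property is obtained by counting the divisors of $t^n-1$, and regularity in
codimension one by a single use of Sard's theorem.

\smallskip\noindent
We also give brief proofs of the two other theorems of these authors, on real
points of dual polar varieties and on the degrees of meagerly generic polar
varieties. The second is obtained under fewer hypotheses.
\end{abstract}

\section{Preliminaries and results}\label{s:1}

Let $X=(X_1,\ldots,X_n)$ be the coordinates of $\A^n:=\C^n$. Let
$F_1,\ldots,F_p\in\C[X]$ generate a radical ideal whose zero set $S$ has pure
dimension $d:=n-p$; for instance, they may form a reduced regular sequence in
$\Q[X]$. We write $J$ for their Jacobian matrix and $S_{reg}$ for the smooth
open subset of $S$ on which $J$ has rank $p$. For a matrix $M$ over a ring,
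$I(M)$ is the ideal generated by its maximal minors.

Throughout, an index $1\le i\le d$ and a number $\varepsilon\in\{0,1\}$ are
fixed, and
\[
r:=d-i+1,\qquad s:=p+r=n-i+1 .
\]
To a matrix $a\in\A^{r\times n}$ with rows $a_1,\ldots,a_r$ we attach the
$(s\times n)$--matrix and the set
\[
N_a:=\begin{bmatrix} J\\ a_1-\varepsilon X\\ \vdots\\ a_r-\varepsilon X
\end{bmatrix},
\qquad
W_a^\circ:=\{x\in S_{reg}\mid \rk N_a(x)<s\}.
\]
The Zariski closure $W_a$ of $W_a^\circ$ is the $i$th \emph{polar variety} of
$S$ associated with $a$. It is called \emph{classic} if $\varepsilon=0$ and
\emph{dual} if $\varepsilon=1$. In \cite{BGHSS} these two varieties are written
$W_{\underline K(\underline a)}(S)$ and $W_{\overline K(\overline a)}(S)$.
As $W_a^\circ$ is closed in $S_{reg}$, we have $W_a\cap S_{reg}=W_a^\circ$.

\medskip
Our subject is the following theorem of Bank, Giusti, Heintz, Safey El Din and
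Schost \cite[Theorem 6 and Corollary 8]{BGHSS}. It is proved in
Section~\ref{s:3} as part of Theorem~\ref{th:main}.

\medskip
\emph{For generic $a$, the polar variety $W_a$ is empty or of pure
codimension $i$ in $S$, and it is normal and Cohen--Macaulay at each of its
points lying in $S_{reg}$. In particular, $W_a$ is normal and Cohen--Macaulay
when $S$ is smooth.}

\medskip
We know of three earlier routes to this statement. The proof in \cite{BGHSS}
builds genericity conditions recursively and then bounds the singular locus by
induction on $i$. It takes the dimension and the Cohen--Macaulay property from
the papers \cite{BGHP04,BGHP05}, where dual polar varieties were introduced for
the purpose of real root finding.

The simplest direct proof known to us is that of Bank, Giusti, Heintz, Lecerf,
Matera and Solern\'o \cite[Section 2]{BGHLMS}, in the setting of degeneracy
loci. It uses an exchange lemma for minors, separate transversality arguments
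for the variety and for its singular locus, and an induction along the chain of
polar varieties. In addition it quotes the height bound and the perfection
theorem for ideals of maximal minors \cite{EN}, \cite[Theorem 2.7]{BV}.

Finally, as is remarked in \cite{BGHSS} for the classic case, one may regard
$W_a^\circ$ as the preimage of a Schubert variety or as the degeneracy locus of
a bundle map, and apply general theorems \cite{Kl,Pi,Fu}. This is quick to
state, but the Cohen--Macaulay property is again imported from the theory of
determinantal or Schubert varieties. There it is established by such tools as
the Eagon--Northcott complex \cite{EN}, principal radical systems \cite{HE} or
straightening laws \cite{BV}.

\medskip
The proof below needs none of these tools, no exchange lemma, and no polar
variety other than the $i$th. We add to $N_a$ a band matrix with $i$
indeterminate diagonals. The maximal minors of the sum define a ring which is
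\emph{free} over the local ring of $S$. Indeed, this ring has $\binom ni$
evident generators, and they satisfy no relation because $t^n-1$ has
$\binom ni$ monic divisors of degree $i$ (Lemma~\ref{l:free}). So the polar
variety is cut out of a Cohen--Macaulay ring by just $i$ equations, namely the
vanishing of the new indeterminates. From then on it can be treated like a
complete intersection.

Several ingredients are borrowed. Pencils of band matrices were studied, after
Heine, by Borcea, Shapiro and Shapiro \cite{BSS}. Their Lemma 2 is the classical
fact on minors of a band matrix with which our proof of Lemma~\ref{l:free}
begins. Their Lemma 1 obtains the number $\binom ni$ from the known degree of
the determinantal variety. Proving freeness by comparing a number of generators
with a number of points is an elementary form of the criterion ``length equals
multiplicity'' \cite[Theorem 17.11]{Ma}. The statement of
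Corollary~\ref{c:cm} is a special case of the results of Eagon and Northcott
\cite{EN}. Lemma~\ref{l:sard} is the usual Bertini argument for degeneracy loci
(see e.g.\ \cite{Ba}), and the concluding appeal to Serre's criterion is the
same as in \cite{BGHSS}. What we contribute is the direct count by means of
$t^n-1$ and the resulting self--contained proof.

\medskip
Besides linear algebra, the implicit function theorem and the basic properties
of regular local rings, Section~\ref{s:3} uses three textbook facts.
\begin{itemize}
\item[(A)] If $z_1,\ldots,z_k$ lie in the maximal ideal of a Noetherian local
ring $B$, then $\dim B/(z_1,\ldots,z_k)\ge\dim B-k$. If equality holds and $B$
is Cohen--Macaulay, so is the quotient \cite[Theorems 13.6, 17.3, 17.4]{Ma}.
\item[(B)] (Sard) The critical values of a morphism from a smooth complex
variety to an affine space lie in a proper Zariski closed subset
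\cite[Proposition III.10.6]{Ha}.
\item[(C)] (Serre) A Cohen--Macaulay ring which is regular at all primes of
height at most one is normal, and in particular reduced
\cite[Theorem 23.8]{Ma}.
\end{itemize}

The paper \cite{BGHSS} contains two more theorems. Its Theorem 3, on real
points, is proved in Section~\ref{s:2}, and its Theorem 13, on degrees, in
Section~\ref{s:4}. Section~\ref{s:3} depends on neither of these sections.
It remains to fix the meaning of the word ``generic'', which is that of
\cite{BGHSS}.

\begin{definition}\label{d:gen}
A property holds for \emph{generic} $a$ if it holds for all $a$ in some
non--empty Zariski open set of matrices of rank $r$ in $\A^{r\times n}$.
\end{definition}

Finitely many such conditions can be imposed at once. Hence the first $d-i+1$
rows of a single generic $(d\times n)$--matrix serve for every $i$ and for both
values of $\varepsilon$.

\section{Real points of dual polar varieties}\label{s:2}

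In this section $\varepsilon=1$, the polynomials $F_1,\ldots,F_p$ are real, and
$S_\R:=S\cap\R^n$. In place of the distance estimates and Lagrange multipliers
of \cite{BGHSS} we use the endpoint map of the normal bundle, familiar from
\cite[\S 6]{Mi}.

\begin{theorem}\label{th:real}
Let $C$ be a connected component of $S_\R$ that meets $S_{reg}$, and let
$U\subset\A^{r\times n}$ be any non--empty Zariski open set of matrices of rank
$r$. Then $U$ contains a non--empty Euclidean open subset $O$ of
$\R^{r\times n}$ such that $W_a$ meets $C\cap S_{reg}$ for every $a\in O$.
\end{theorem}

\begin{proof}
The set $C^\circ:=C\cap S_{reg}$ is a union of connected components of the
$d$--dimensional real manifold $S_\R\cap S_{reg}$. Choose $z\in C^\circ$ and
consider the map
\[
C^\circ\times\R^p\to\R^n,\qquad (x,\lambda)\mapsto x+\lambda J(x).
\]
Its derivative at $(z,0)$ is $(v,\mu)\mapsto v+\mu J(z)$. This is bijective,
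since $\R^n$ is the orthogonal sum of the kernel and the row space of $J(z)$.
The image of the map therefore contains an open ball $\Omega$. If
$a_1\in\Omega$, then $a_1-x=\lambda J(x)$ for some $x\in C^\circ$ and
$\lambda\in\R^p$. The rows of $N_a(x)$ are then dependent, so $x\in W_a$. We
take $O:=\{a\in U\cap\R^{r\times n}\mid a_1\in\Omega\}$. This set is not empty,
because a non--zero polynomial cannot vanish on a non--empty open subset of
$\R^{r\times n}$.
\end{proof}

\section{On the normality of generic polar varieties}\label{s:3}

\subsection{Adding a band matrix}

Let $Z=(Z_1,\ldots,Z_i)$ be new indeterminates. Since $n=s+i-1$, we may form
the $(s\times n)$--matrix
\[
T=T(Z):=\begin{bmatrix}
Z_1&\cdots&Z_i&&&0\\
&Z_1&\cdots&Z_i&&\\
&&\ddots&&\ddots&\\
0&&&Z_1&\cdots&Z_i
\end{bmatrix}.
\]
Its $(k,l)$--entry is $Z_{l-k+1}$ if $1\le l-k+1\le i$ and zero otherwise. The
number of monomials in $Z$ of degree less than $s$ is
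$\binom{s-1+i}{i}=\binom ni$. For $i=1$, the next lemma expresses the fact that
a characteristic polynomial is monic.

\begin{lemma}\label{l:free}
Let $M$ be any $(s\times n)$--matrix over a commutative $\C$--algebra $R$. Then
$R[Z]/I(M+T)$ is a free $R$--module, and the monomials of degree less than $s$
form a basis of it.
\end{lemma}

\begin{proof}
\emph{The monomials generate.} The minor of $T$ on the columns
$l_1<\cdots<l_s$ has the diagonal term $\prod_k Z_{l_k-k+1}$, and each monomial
of degree $s$ is the diagonal term of exactly one minor. Give $Z_j$ the weight
$j^2$. The term belonging to a permutation $\sigma$, if not zero, has weight
\[
\sum_k (l_{\sigma(k)}-k+1)^2=\mathrm{const}-2\sum_k k\,l_{\sigma(k)} .
\]
By the rearrangement inequality the diagonal term is strictly the lightest. So
the minors of $T$ are related to the monomials of degree $s$ by a unitriangular
matrix, and each such monomial is a linear combination of them. A minor of
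$M+T$ differs from the corresponding minor of $T$ by terms of degree less than
$s$ in $Z$. Hence, modulo $I(M+T)$, every monomial of degree $s$, and then by
induction every polynomial, reduces to degree less than $s$.

\smallskip
\emph{The monomials are independent.} Bases are preserved by base change, so we
may assume that $M=Y$ is a matrix of indeterminates and $R=\C[Y]$. Let
$H(Y,Z)\in I(Y+T)$ have degree less than $s$ in $Z$. We have to show that $H=0$.

Identify a polynomial in one variable $t$ with its row of coefficients, in
increasing order. For $z\in\C^i$ put $f_z:=z_1+z_2t+\cdots+z_it^{i-1}$, so that
$g\cdot T(z)=f_z\,g$ whenever $\deg g<s$. Given $y\in\C^{s\times n}$, consider
the system
\begin{equation}\label{e:sys}
g\cdot\bigl(y+T(z)\bigr)=0,\qquad z\in\C^i,\quad
g\ \text{monic of degree}\ s-1 .
\end{equation}
It has $n$ equations and $i+(s-1)=n$ unknowns. Let $y_0$ be the matrix with the
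rows $t^i,t^{i+1},\ldots,t^{n-1},1$. Then $g\cdot y_0=t^ig-t^n+1$, and for
$y=y_0$ the system reads
\[
(t^i+f_z)\,g=t^n-1 .
\]
This has $\binom ni$ solutions, with distinct $z$, one for each monic divisor of
$t^n-1$ of degree $i$. At each of them the derivative of the system is
\[
(\dot f,\dot g)\mapsto \dot f\,g+(t^i+f_z)\,\dot g
\qquad(\deg\dot f<i,\ \deg\dot g<s-1),
\]
which is injective because $g$ and $t^i+f_z$ are coprime. By the implicit
function theorem these solutions of (\ref{e:sys}) persist for all $y$ near
$y_0$. For such $y$ the ideal $I(y+T)$ thus has $\binom ni$ distinct zeros.

Any function on these $\binom ni$ points is interpolated by a polynomial, and by
the first part we may take its degree less than $s$. The polynomials of degree
less than $s$ form a space of dimension $\binom ni$, so only the zero polynomial
among them vanishes at all the points. Hence $H(y,Z)=0$ for all $y$ near $y_0$,
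and $H=0$.
\end{proof}

\begin{corollary}\label{c:cm}
Let $(R,\mathfrak m)$ be a regular local $\C$--algebra and $M$ an
$(s\times n)$--matrix over $R$ with $I(M)\subset\mathfrak m$. Then
$\dim R/I(M)\ge\dim R-i$. If equality holds, $R/I(M)$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Let $B$ be the localization of $R[Z]/I(M+T)$ at the maximal ideal
$(\mathfrak m,Z)$. By Lemma~\ref{l:free}, a regular system of parameters of $R$
is a regular sequence in $B$, with Artinian quotient. So $B$ is Cohen--Macaulay
and $\dim B=\dim R$. Now apply (A) to $B/(Z_1,\ldots,Z_i)=R/I(M)$.
\end{proof}

\subsection{The generic choice of $a$}

For $k\ge1$ put $\Sigma_k(a):=\{x\in S_{reg}\mid \rk N_a(x)=s-k\}$ and
$c_k:=k(k+i-1)$. The sets $\Sigma_k(a)$ partition $W_a^\circ$. We have $c_1=i$,
and $c_k\ge 2i+2$ for $k\ge2$.

\begin{lemma}\label{l:sard}
For generic $a$, each $\Sigma_k(a)$ is empty or smooth of pure dimension
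$d-c_k$, and the ring $\cO_{S,x}/I(N_a)$ is regular for every
$x\in\Sigma_1(a)$.
\end{lemma}

\begin{proof}
Let $\Sigma_k\subset S_{reg}\times\A^{r\times n}$ be the locally closed set of
pairs $(x,a)$ with $x\in\Sigma_k(a)$, and take a point of it. The rows of $J(x)$
are independent, so they are among some $s-k$ independent rows of $N_a(x)$.
After permuting rows and columns we may therefore write
\[
N_a=\begin{bmatrix}P&Q\\ Q'&Q''\end{bmatrix},
\]
where all rows of $J$ lie in the upper part, and $P$ is a square block of size
$s-k$ which is invertible at our point. Where $\det P\ne0$, row and column
operations turn $N_a$ into
\[
\begin{bmatrix}P&0\\0&E\end{bmatrix},\qquad E:=Q''-Q'P^{-1}Q .
\]
There $\Sigma_k$ is defined by the $c_k$ entries of the
$(k\times(k+i-1))$--matrix $E$. For $k=1$ these entries generate $I(N_a)$.

The entries of $Q''$ have the form $a_{u,v}-\varepsilon X_v$, and these
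coordinates $a_{u,v}$ do not occur in $P$, $Q$ or $Q'$. The derivative of $E$
with respect to them is thus the identity. Hence $\Sigma_k$ is smooth of pure
dimension $d+rn-c_k$, with tangent space $\ker dE$.

By (B), a generic $a$ is a regular value of the finitely many projections
$\Sigma_k\to\A^{r\times n}$. For such $a$ and $x\in\Sigma_k(a)$, the kernel of
the derivative of the projection has dimension $d-c_k$. This kernel is
$\{v\in T_xS\mid dE(v,0)=0\}$. So, with $a$ fixed, the $c_k$ entries of $E$ have
independent differentials on $T_xS$, and both assertions follow.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
For generic $a$ the following holds, in the classic and in the dual case.
\begin{itemize}
\item[(i)] $W_a$ is empty or of pure codimension $i$ in $S$.
\item[(ii)] For each $x\in W_a\cap S_{reg}$, the local ring of $W_a$ at $x$ is
normal and Cohen--Macaulay, and it equals $\cO_{S,x}/I(N_a)$.
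\end{itemize}
In particular, if $S$ is smooth, $W_a$ is empty or a normal Cohen--Macaulay
variety.
\end{theorem}

\begin{proof}
Take $a$ as in Lemma~\ref{l:sard}. Then $\dim W_a^\circ\le d-i$. For
$x\in W_a^\circ$ put $A_x:=\cO_{S,x}/I(N_a)$. By Corollary~\ref{c:cm} this ring
has dimension exactly $d-i$ and is Cohen--Macaulay. This gives (i).

A prime $\mathfrak p$ of $A_x$ of height at most one corresponds to an
irreducible subvariety of $W_a^\circ$ of dimension at least $d-i-1$. The sets
$\Sigma_k(a)$ with $k\ge2$ are empty or have dimension at most $d-2i-2$, so this
subvariety contains a point $x'$ of $\Sigma_1(a)$. Hence $(A_x)_{\mathfrak p}$
is a localization of the regular ring $A_{x'}$, and is regular. By (C), $A_x$ is
normal and reduced. Being reduced, it is the local ring of the variety $W_a$
at $x$.
\end{proof}

For smooth $S$, part (ii) also shows that $F_1,\ldots,F_p$ and the $s$--minors
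of $N_a$ generate the ideal of $W_a$ (compare \cite[Observation 7]{BGHSS}). The
smoothness criterion \cite[Proposition 9]{BGHSS} follows as well, together with
a description of the singular points.

\begin{corollary}\label{c:sing}
For generic $a$, a point $x\in W_a\cap S_{reg}$ is singular on $W_a$ if and only
if $\rk N_a(x)\le s-2$. There is no such point if $2i+2>n-p$.
\end{corollary}

\begin{proof}
If the rank is $s-1$, then $x$ is a smooth point by Lemma~\ref{l:sard} and
Theorem~\ref{th:main}(ii). If it is smaller, all $(s-1)$--minors of $N_a$ vanish
at $x$, and hence so do the differentials of the $s$--minors. By
Theorem~\ref{th:main}(ii) the tangent space of $W_a$ at $x$ is then $T_xS$, of
dimension $d>d-i$. Finally, $2i+2>d$ forces $\Sigma_k(a)=\emptyset$ for all
$k\ge2$.
\end{proof}

\section{Degrees of meagerly generic polar varieties}\label{s:4}

The degree of a closed subvariety $V$ of $\A^n$ is the sum of the degrees of its
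irreducible components, and $\deg\emptyset=0$. For an affine subspace $L$, the
B\'ezout inequality \cite{He} gives $\deg(V\cap L)\le\deg V$. In particular
$V\cap L$ has at most $\deg V$ isolated points.

\begin{theorem}\label{th:deg}
Let $a\in\A^{r\times n}$ be any matrix for which $W_a$ is empty or of pure
codimension $i$ in $S$. Then every non--empty Zariski open set
$U\subset\A^{r\times n}$ contains a matrix $b$ with $\deg W_a\le\deg W_b$. In
particular, if $\deg W_b=\delta$ for all $b\in U$, then $\deg W_a\le\delta$.
\end{theorem}

This contains \cite[Theorem 13]{BGHSS}, as one sees by projecting the open set
given there to its first $r$ rows. We need no assumption on the other indices
$i$, and we do not assume that $W_a\ne\emptyset$ implies $W_b\ne\emptyset$. The
proof is an instance of the old principle of conservation of number. It takes
the place of the comparison of function fields made in \cite{BGHSS}.

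\begin{proof}
We may assume that $e:=\deg W_a$ is positive. As $W_a^\circ$ is open and dense
in $W_a$, a general affine subspace $L$ of codimension $d-i$ meets $W_a$ in
exactly $e$ points $x_1,\ldots,x_e$, all of them in $W_a^\circ$. Choose
$a'\in U$ and put $a(t):=a+t(a'-a)$. Then $a(t)\in U$ for all but finitely many
$t\in\C$. Let
\[
\Gamma:=\{(x,t)\in S_{reg}\times\A^1\mid \rk N_{a(t)}(x)<s,\ x\in L\}.
\]
Apply Corollary~\ref{c:cm} to the local rings of $S_{reg}\times\A^1$, and then
(A) to the equations of $L$. This shows that $\Gamma$ has dimension at least
$(d+1)-i-(d-i)=1$ at each of its points. On the other hand, $\Gamma\cap\{t=0\}$
is finite. So every irreducible component of $\Gamma$ through a point $(x_j,0)$
is a curve on which $t$ is not constant.

Choose disjoint Euclidean open neighborhoods $\Gamma_j\subset\Gamma$ of the
points $(x_j,0)$ that meet only these components. A non--constant regular
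function on an irreducible curve is an open map, by the open mapping theorem in
one variable applied to the normalization. Hence each $t(\Gamma_j)$ contains a
disc around $0$. Pick $\tau$ in all these discs with $b:=a(\tau)\in U$. Each set
$\Gamma_j\cap\{t=\tau\}$ is finite and non--empty, so $W_b^\circ\cap L$ has at
least $e$ isolated points. They are also isolated in $W_b\cap L$, because
$W_b^\circ$ is open in $W_b$. Therefore $e\le\deg W_b$.
\end{proof}

The \emph{meagerly generic} polar varieties of \cite{BGHSS} are sets
$W_a\cap\{m\ne0\}$ which are empty or of pure codimension $i$ in $S$. Here $m$
is a fixed polynomial, and $a$ ranges over an open part of an irreducible
subvariety of $\A^{r\times n}$. Reading the last proof with
$S_{reg}\cap\{m\neq0\}$ in place of $S_{reg}$ gives the corresponding bound.

\begin{observation}\label{o:meager}
Theorem~\ref{th:deg} remains true if $W_a$ and $W_b$ are replaced by the Zariski
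closures of $W_a\cap\{m\ne0\}$ and $W_b\cap\{m\ne0\}$.
\end{observation}

\end{document}
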